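\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\re{Re}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\alg}{\mathsf{A}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Lil}{\mathsf{L}}
\newcommand{\Ral}{\mathsf{R}}
\newcommand{\hM}{\hat{\mathsf{M}}}
\newcommand{\hD}{\hat\Delta}
\newcommand{\hS}{\hat S}
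\newcommand{\PD}{\mathcal{C}}
\newcommand{\ot}{\otimes}
\newcommand{\conv}{\star}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Idempotents of small norm on quantum groups]{Idempotents of small norm on locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An idempotent functional $\omega$ on an arbitrary locally compact quantum group is shown to be contractive if and only if $\|\omega\|<\frac{1+\sqrt2}{2}$ and $\omega$ commutes with all the functionals $\omega(a\,\cdot)$ and $\omega(\cdot\,a)$. The constant is optimal. For central idempotents on nonabelian compact groups it replaces Rider's constant $301/300$. Without the commutation condition no threshold above $1$ suffices, even up to similarity, as examples on $\SU_q(2)$ show. On classical groups, by contrast, every idempotent of norm close to $1$ is similar to a contractive one.
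\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Greenleaf \cite{Gre}, an idempotent measure of norm $1$ on a locally compact group is the Haar measure of a compact subgroup multiplied by a character. The dual statement, for Fourier--Stieltjes algebras, is due to Ilie and Spronk \cite{IS}. Neufang, Salmi, Skalski and Spronk \cite{NSSS} found the quantum version: a contractive idempotent on a coamenable locally compact quantum group is an idempotent state multiplied by an element which is group-like relative to that state. Kasprzak \cite{Kas} removed coamenability and identified contractive idempotents with certain shifts of group-like projections.

All these results require the norm to be exactly $1$. For abelian groups much less is needed: Saeki \cite{Sae} proved that an idempotent measure of norm less than $\frac{1+\sqrt2}{2}\approx1.207$ is already contractive. The same holds for duals of locally compact groups, and even for completely bounded multipliers of Fourier algebras, by work of Mudge and Pham \cite{MP} sharpening a result of Stan \cite{Sta}. In both settings convolution is commutative. For central idempotents on nonabelian compact groups Rider \cite[Lemma 5.2]{Rid} obtained the threshold $1+\frac1{300}$. Choi \cite{Cho}, who discusses the question of the optimal constant, reports an unpublished improvement to $1+\frac1{80}$. We know of no such result for general quantum groups.

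In this article we obtain Saeki's constant for all locally compact quantum groups. Call an idempotent $\omega$ \emph{locally central} if it commutes with every functional of the form $\omega(a\,\cdot)$ or $\omega(\cdot\,a)$. This class contains all central idempotents and all contractive ones. We prove that the description given in \cite{NSSS} holds for every locally central idempotent of norm less than $\frac{1+\sqrt2}{2}$, and that at norm exactly $\frac{1+\sqrt2}{2}$ such an idempotent is a sum of two contractive ones (Theorem \ref{main}). In particular this determines the best constant in Rider's theorem.

Conjugation by invertible elements produces noncontractive idempotents of norm arbitrarily close to $1$. Without a commutation condition, the most one could ask is therefore that idempotents of small norm be \emph{similar} to contractive ones. We prove this for all classical locally compact groups, with the threshold $1+10^{-4}$ (Theorem \ref{classical}), and disprove it for quantum groups, whatever the threshold (Theorem \ref{suq}). We do not know the best threshold in Theorem \ref{classical}, nor whether that theorem extends to quantum groups of Kac type. Completely bounded multipliers are not treated here.

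The proofs in \cite{Sae,MP} select individual points of the dual group, which are not available to us. We show instead that an absolute value of $\omega$ has a spectral gap. The estimate behind this is an operator form of the bound $2/\sqrt3$ for the triangular $2\times2$ Schur multiplier, used in \cite{Sta} (see also \cite{Lev}). The gap splits $\omega$ into at most three contractive idempotents, and these sums can be analysed directly.

The paper is arranged as follows. Section 1 fixes notation and draws two consequences from the properties of the antipode. Section 2 introduces locally central idempotents and establishes the spectral gap. Section 3 contains the decomposition, and Section 4 the main theorem. Section 5 deals with classical groups and with $\SU_q(2)$.

\section{Preliminaries}

\subsection{$C^*$-algebra notation}

Let $\alg$ be a $C^*$-algebra. We let $\alg^{**}$ act on the space $\Kil$ of the universal representation and identify functionals on $\alg$ with their normal extensions. Inner products are linear in the first variable. We write $\omega_{\xi,\zeta}=\la\,\cdot\,\xi,\zeta\ra$, $\omega_\xi=\omega_{\xi,\xi}$, and $e^\perp=1-e$ for a projection $e$. For $\theta\in\alg^*$ and $x\in\alg^{**}$ put
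\[
\theta.x=\theta(x\,\cdot),\qquad x.\theta=\theta(\cdot\,x),\qquad \bar\theta(x)=\overline{\theta(x^*)} .
\]
Thus $\bar\omega_{\xi,\zeta}=\omega_{\zeta,\xi}$. By polar decomposition, every nonzero $\omega\in\alg^*$ can be written as
\begin{equation}\label{polar}
\omega=\|\omega\|\,\omega_{\xi,\xi'},\qquad u\xi=\xi',\qquad u^*\xi'=\xi,
\end{equation}
with unit vectors $\xi,\xi'\in\Kil$ and a partial isometry $u\in\alg^{**}$.

We often use, without comment, that if $x$ is a contraction and $\la x\xi,\zeta\ra=1$ for unit vectors $\xi,\zeta$, then $x\xi=\zeta$ and $x^*\zeta=\xi$. We also need two classical theorems.

The first is due to Alaoglu and Birkhoff \cite{AB}. For a semigroup of contractions on a Hilbert space, the projection onto the common fixed vectors belongs to the strong closure of the convex hull of the semigroup.

The second is due to Tomiyama \cite{Tom}: the range of a normal conditional expectation $E$ on $B(\Hil)$ is atomic. Consequently $\Hil=\bigoplus_i\Hil_i\ot\Lil_i$, the range is $\bigoplus_i1\ot B(\Lil_i)$, and
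\begin{equation}\label{tomiyama}
E(Y)=\bigoplus\nolimits_i1\ot(\rho_i\ot\id)(Q_iYQ_i),
\end{equation}
where $Q_i$ is the projection onto $\Hil_i\ot\Lil_i$ and $\rho_i$ is a normal state on $B(\Hil_i)$.

\subsection{Locally compact quantum groups and the Fourier transform}

Throughout, $\G$ is a locally compact quantum group and $\alg=\C_0^u(\G)$ is its universal $C^*$-algebra. The \emph{measure algebra} $\M(\G)=\alg^*$ has product $\theta\conv\theta'=(\theta\ot\theta')\circ\Delta$ and unit $\epsilon$. The map $\theta\mapsto\bar\theta$ is an isometric conjugate-linear automorphism of $\M(\G)$. \emph{Idempotents} are always assumed nonzero, so the contractive ones have norm $1$. Two idempotents are \emph{similar} if they are conjugate by an invertible element of $\M(\G)$.

The following standard facts can be found in \cite{KV,Kus,Wor}. Let $\hM\subset B(\Hil)$ be the von Neumann algebra of the dual quantum group, and let $U\in M(\C_0(\hat\G)\ot\alg)$ be the half-lifted multiplicative unitary. We orient the dual comultiplication $\hD$ so that
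\[
(\id\ot\Delta)(U)=U_{12}U_{13},\qquad(\hD\ot\id)(U)=U_{13}U_{23}.
\]
The \emph{Fourier transform} $\lambda(\theta)=(\id\ot\theta)(U)$ is an injective contractive unital homomorphism $\M(\G)\to\hM$. The elements $w_\nu=(\nu\ot\id)(U)$, $\nu\in\hM_*$, form a dense subspace of $\alg$, and
\begin{equation}\label{slices}
(\nu\ot\id)\hD(\lambda(\theta))=\lambda(\theta.w_\nu),\qquad
(\id\ot\nu)\hD(\lambda(\theta))=\lambda(w_\nu.\theta).
\end{equation}
We abbreviate $w_{\omega_\eta}$ to $w_\eta$ for $\eta\in\Hil$.

The antipode of $\hM$ is $\hS=\hat R\hat\tau_{-i/2}$, where the $^*$-antiautomorphism $\hat R$ commutes with the scaling group $\hat\tau$. It is unital and antimultiplicative on its domain, $\hS^2=\hat\tau_{-i}$, and
\begin{equation}\label{antipode}
\lambda(\theta)\in\dom\hS,\qquad \hS(\lambda(\theta))=\lambda(\bar\theta)^*\qquad(\theta\in\M(\G)).
\end{equation}
There are automorphisms $\tau_t$ of $\alg$ with $\tau_t(w_\nu)=w_{\nu\circ\hat\tau_t}$. Finally, let $\hat\phi$ be the left Haar weight of $\hM$, with GNS map $\hat\Lambda$ and multiplicative unitary $\hat W$. For square-integrable $a,b\in\hM$ we have the strong invariance formula
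\begin{equation}\label{strong}
\hS\bigl((\id\ot\hat\phi)(\hD(a^*)(1\ot b))\bigr)=(\id\ot\hat\phi)\bigl((1\ot a^*)\hD(b)\bigr).
\end{equation}

The next lemma is a form of Frobenius reciprocity. A similar computation appears in \cite{Kas}.

\begin{lemma}\label{frob}
Let $e,f\in\hM$ be projections and $g\in\dom\hS$. If $\hD(e)(g\ot f)=0$, then $(\hS(g)\ot e)\hD(f)=0$.
\end{lemma}

\begin{proof}
Put $X=(\hS(g)\ot e)\hD(f)$. For square-integrable $a,b$, the element $y=(\id\ot\hat\phi)(\hD(a^*e)(1\ot fb))$ satisfies $yg=0$. By \eqref{strong},
\[
0=\hS(g)\hS(y)=(\id\ot\hat\phi)\bigl((1\ot a^*)X\hD(b)\bigr).
\]
The matrix coefficients of the last operator are $\la X\hat W^*(\eta\ot\hat\Lambda(b)),\eta'\ot\hat\Lambda(a)\ra$. Hence $X\hat W^*=0$, and $X=0$.
\end{proof}

\subsection{A semigroup of positive definite elements}

For any state $\nu$ on $\hM$, normal or not, define a contraction $w_\nu\in\alg^{**}$ by $\theta(w_\nu)=\nu(\lambda(\theta))$. Let $\PD$ be the set of these contractions. It is convex and weak$^*$-compact. The normal states give a weak$^*$-dense subset which is closed under products, so $\PD$ is a semigroup, by separate weak$^*$-continuity of multiplication. If $\lambda(\theta)$ is a projection, then $\theta(\PD)\subset[0,1]$.

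Call $\theta\in\M(\G)$ \emph{symmetric} if both $\lambda(\theta)$ and $\lambda(\bar\theta)$ are self-adjoint.

\begin{lemma}\label{average}
For every normal state $\nu$ on $\hM$ there is $x\in\PD$ such that $x^*\in\PD$, $\theta(x)=\theta(w_\nu)$ for all symmetric $\theta$, and $\sigma(x^*x)\le\sigma(w_\nu^*w_\nu)$ for all symmetric states $\sigma$.
\end{lemma}

\begin{proof}
If $\theta$ is symmetric, then $\hS^2=\hat\tau_{-i}$ fixes $\lambda(\theta)$ by \eqref{antipode}. So $t\mapsto\hat\tau_t(\lambda(\theta))$ extends to a bounded periodic entire function and is constant. Thus $\theta\circ\tau_t=\theta$ for all $t$.

Let $\nu'$ be a weak$^*$ cluster point of the states $\frac1{2n}\int_{-n}^n\nu\circ\hat\tau_t\,dt$ and put $x=w_{\nu'}$. Then $x$ lies in the weak$^*$-closed convex hull of the elements $\tau_t(w_\nu)$, which gives the assertions about $\theta$ and $\sigma$. Cauchy's theorem on the rectangles $[-n,n]\times[-\frac12,0]$ shows that $\nu'(\hat\tau_{-i/2}(y))=\nu'(y)$ for $y\in\dom\hS$. Hence, for every $\theta\in\M(\G)$,
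\[
\theta(x^*)=\nu'(\lambda(\bar\theta)^*)=\nu'(\hS(\lambda(\theta)))=\nu'(\hat R(\lambda(\theta))).
\]
This says that $x^*=w_{\nu'\circ\hat R}\in\PD$.
\end{proof}

\section{Locally central idempotents}

In this section we introduce the class of idempotents to be studied and prove a spectral gap for their absolute values. No bound on the norm is needed yet.

\begin{definition}
An idempotent $\omega\in\M(\G)$ is \emph{locally central} if it commutes with $\omega.a$ and $a.\omega$ for all $a\in\alg$.
\end{definition}

For a classical group this means that $\omega$ is central in the measure algebra of the closed subgroup generated by its support. If $\omega$ is locally central, then so is $\bar\omega$.

Given an idempotent $\omega$, we fix $\xi,\xi',u$ as in \eqref{polar} and write
\[
Q=\lambda(\omega),\qquad\bar Q=\lambda(\bar\omega),\qquad T=\lambda(\omega_\xi),\qquad\kappa=\|\omega\|^{-1},\qquad s=\sqrt{1-\kappa^2}.
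\]
Since $\alg\xi$ and $\alg\xi'$ have the same closure, $\omega$ is locally central if and only if it commutes with $\omega_{\xi,\zeta}$ and $\omega_{\zeta,\xi'}$ for all $\zeta\in\Kil$.

The following identities are a variant of \cite[Lemma 3.1]{NSSS}.

\begin{propn}\label{contr}
Let $\omega=\omega_{\xi,\xi'}$ be an idempotent, where $\xi,\xi'$ are any unit vectors. Then for all $\zeta\in\Kil$
\begin{equation}\label{absorb}
\omega_{\xi,\zeta}\conv\omega=\la\xi',\zeta\ra\,\omega=\omega\conv\omega_{\xi,\zeta},\qquad
\omega\conv\omega_{\zeta,\xi'}=\la\zeta,\xi\ra\,\omega=\omega_{\zeta,\xi'}\conv\omega .
\end{equation}
In particular, contractive idempotents are locally central.
\end{propn}

\begin{proof}
The idempotent $Q$ is a contraction, hence a projection. A unit vector $\eta\in\ran Q$ satisfies $\la U(\eta\ot\xi),\eta\ot\xi'\ra=1$, so $U(\eta\ot\xi)=\eta\ot\xi'$. Therefore $\lambda(\omega_{\xi,\zeta})Q=\la\xi',\zeta\ra Q$ and $Q\lambda(\omega_{\zeta,\xi'})=\la\zeta,\xi\ra Q$. This proves the first equality in each pair. The other two follow by applying these to $\bar\omega=\omega_{\xi',\xi}$ and conjugating.
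\end{proof}

\begin{lemma}\label{symm}
Locally central idempotents are symmetric.
\end{lemma}

\begin{proof}
It suffices to show that $\ran Q\perp\ker Q$, since the same argument applies to $\bar\omega$. Let $c$ be the supremum of $|\la\eta,\eta'\ra|$ over unit vectors $\eta\in\ran Q$ and $\eta'\in\ker Q$. Take an orthonormal basis $(e_k)$ of $\Kil$ with $e_0=\xi'$ and expand
\[
U(\eta\ot\xi)=\sum\nolimits_k\eta_k\ot e_k,\qquad U(\eta'\ot\xi)=\sum\nolimits_k\eta'_k\ot e_k .
\]
As $Q$ commutes with $\lambda(\omega_{\xi,e_k})$, we have $\eta_k\in\ran Q$ and $\eta_k'\in\ker Q$. Moreover $\eta_0=\kappa\eta$ and $\eta_0'=0$. Hence $|\la\eta,\eta'\ra|\le c\sum_{k\ne0}\|\eta_k\|\|\eta_k'\|\le cs$. Since $s<1$, we get $c=0$.
\end{proof}

Let $\omega\neq\epsilon$ be locally central. Then $Z=\bar Q\ot Q^\perp+\bar Q^\perp\ot Q$ is a nonzero projection. Put
\begin{equation}\label{defr}
r=\sup\{\re\la\hD(T)\eta,\eta\ra:\eta\in\ran Z,\ \|\eta\|=1\},
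\end{equation}
and let $P$ be the spectral projection of $\re T$ for the interval $(r,1]$.

\begin{theorem}\label{gap}
With this notation the following hold:
\begin{enumerate}
\item $r\le s$;
\item $\hD(P)$ commutes with $1\ot Q$, and $\hD(P)Z=0$;
\item $TP=PT=P$, and hence $\re T\le P+rP^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{slices} and local centrality of $\omega$ and $\bar\omega$, the operator $\hD(T)$ commutes with the projections $1\ot Q$ and $\bar Q\ot1$. So does $\hD(\re T)$, whose spectral projection for $(r,1]$ is $\hD(P)$. This proves (ii).

It also allows us to treat the two summands of $Z$ separately in (i). For a unit vector $\eta\in\Hil\ot\Hil$ consider the unit vectors
\[
\chi_0=\eta\ot\xi',\qquad\chi_1=U_{23}(\eta\ot\xi),\qquad\chi_2=U_{13}^*(\eta\ot\xi).
\]
They satisfy
\[
\la\chi_1,\chi_2\ra=\la\hD(T)\eta,\eta\ra,\quad
\la\chi_1,\chi_0\ra=\kappa\la(1\ot Q)\eta,\eta\ra,\quad
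\la\chi_0,\chi_2\ra=\kappa\la(\bar Q\ot1)\eta,\eta\ra .
\]
Suppose $\eta$ is in the range of either summand. Then one of $\chi_1,\chi_2$ is orthogonal to $\chi_0$, and the other is at distance $s$ from $\kappa\chi_0$. Hence $|\la\chi_1,\chi_2\ra|\le s$.

For (iii), note that $\hS(\bar Q)=Q$ by \eqref{antipode}. Applying Lemma \ref{frob} to the two parts of $\hD(P)Z=0$, we obtain
\[
(Q\ot P)\hD(Q^\perp)=0,\qquad(Q^\perp\ot P)\hD(Q)=0 .
\]
Therefore $(1\ot P)\hD(Q)=Q\ot P$. For a unit vector $\eta\in\ran P$ this gives $w_\eta.\omega=\omega$, by \eqref{slices}. Evaluating at $u$ yields $\la w_\eta\xi,\xi\ra=1$, that is, $\la T\eta,\eta\ra=1$. So $T\eta=T^*\eta=\eta$.
\end{proof}

\section{Decomposition of idempotents of small norm}

We now use the spectral gap to write a locally central idempotent of small norm as a short sum of contractive ones.

\begin{assumption}\label{standing}
Until Theorem \ref{main}, $\omega$ is a locally central idempotent with $1<\|\omega\|\le\frac{1+\sqrt2}{2}$.
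\end{assumption}

We keep the notation of Section 2. The assumption gives
\[
\kappa^2\ge12-8\sqrt2>0.686,\qquad r\le s<0.561 .
\]

\begin{lemma}\label{count}
There is an idempotent state $\sigma=\omega_\Omega$, with $\Omega\in\Kil$, such that $\lambda(\sigma)=P$ and
\begin{equation}\label{gapC}
\re\omega_\xi(w)\le r+(1-r)\sigma(w)\qquad(w\in\PD).
\end{equation}
Moreover $\|w_\nu\Omega\|^2>\frac14$ for every normal state $\nu$ on $\hM$ with $\nu(Q)=1$.
\end{lemma}

\begin{proof}
Given such a $\nu$, take $x$ from Lemma \ref{average}. Then $\omega(x)=1$, so $\|x\xi\|\ge\la x\xi,\xi'\ra=\kappa$. Since $x^*x\in\PD$, we can write $x^*x=w_{\nu'}$ for a state $\nu'$. By Theorem \ref{gap},
\[
1-s^2=\kappa^2\le\omega_\xi(x^*x)=\nu'(\re T)\le s+(1-s)\nu'(P).
\]
Thus $\nu'(P)\ge1-s^2/(1-s)>\frac14$. In particular $P\ne0$.

The contraction $\frac12(1+T)$ is the identity on $\ran P$ and has norm at most $\sqrt{(1+s)/2}$ on $\ran P^\perp$, so its powers converge to $P$. Let $\sigma$ be a weak$^*$ cluster point of the convolution powers of the state $\frac12(\epsilon+\omega_\xi)$. It is positive and contractive, and $\lambda(\sigma)=P\neq0$. So it is an idempotent state, and it is symmetric by Proposition \ref{contr} and Lemma \ref{symm}. Now \eqref{gapC} restates Theorem \ref{gap}(iii), and $\|w_\nu\Omega\|^2\ge\sigma(x^*x)=\nu'(P)>\frac14$.
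\end{proof}

\begin{propn}\label{decomp}
There are $n\in\{2,3\}$ and orthonormal vectors $\zeta_1,\dots,\zeta_n\in\Kil$ such that the functionals $\omega_i=\omega_{\Omega,\zeta_i}$ are mutually orthogonal idempotents and $\omega=\omega_1+\dots+\omega_n$.
\end{propn}

\begin{proof}
For $\theta\in\M(\G)$ and $Y\in B(\Hil)$ put $\Theta_\theta(Y)=(\id\ot\theta)(U^*(Y\ot1)U)$, so that $\Theta_{\theta\conv\theta'}=\Theta_{\theta'}\circ\Theta_\theta$. Let $V$ be the isometry $\eta\mapsto U(\eta\ot\Omega)$. Then $E=\Theta_\sigma$ is a normal unital completely positive idempotent, given by $E(Y)=V^*(Y\ot1)V$.

By \eqref{absorb}, $\sigma\conv\omega_{\Omega,\zeta}=\la\Omega,\zeta\ra\sigma$. So if $E(Y)=Y$, then $\Theta_{\omega_{\Omega,\zeta}}(Y)=\la\Omega,\zeta\ra Y$ for all $\zeta$, which means that $(Y\ot1)V=VY$. The converse is clear. The range of $E$ is therefore
\[
\Ral=\{Y:(Y\ot1)V=VY\}=\{\lambda(\omega_{\Omega,\zeta}):\zeta\in\Kil\}' .
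\]
It is self-adjoint because $E$ is positive, so $E$ is a normal conditional expectation onto a von Neumann algebra. By Theorem \ref{gap}(ii) and \eqref{slices}, $Q$ commutes with every $\lambda(\sigma.w_\nu)$, and so $Q\in\Ral$.

Write the restriction of $E$ to $B(Q\Hil)$ in the form \eqref{tomiyama}, and fix unit vectors $f_i\in\Lil_i$. Let $(\eta_k)$ be the family of all vectors $e\ot f_i$, where $e$ runs through an orthonormal basis of $\Hil_i$ diagonalising the density of $\rho_i$. Let $t_k$ be the corresponding eigenvalue. Then
\[
\la w_{\eta_k}\Omega,w_{\eta_l}\Omega\ra=\bigl\la E(|\eta_l\ra\la\eta_k|)\eta_k,\eta_l\bigr\ra=\delta_{kl}t_k .
\]
Lemma \ref{count} shows first that $t_k>0$. Applied to finite convex combinations of the $\omega_{\eta_k}$ with weights proportional to $t_k^{-1}$, it then gives $\sum_{k\in F}t_k^{-1}<4$ for every finite set $F$. Two indices from the same $\Hil_i$ would have $t_k+t_l\le1$, and so $t_k^{-1}+t_l^{-1}\ge4$. Hence every $\Hil_i$ is one-dimensional, every $t_i$ is $1$, and there are $n\le3$ summands.

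The vectors $\zeta_i=w_{\eta_i}\Omega$ are thus orthonormal, and $V\eta_i=\eta_i\ot\zeta_i$. As $B(Q_i\Hil)\subset\Ral$, we have $V\eta=\eta\ot\zeta_i$ for all $\eta\in Q_i\Hil$. Put $F_i=\lambda(\omega_i)$. Then
\[
QF_i=F_iQ=Q_i,\qquad E(Q_iY)=Q_iYF_i\quad(Y\in B(\Hil)).
\]
Since $E^2=E$, the second identity gives $F_i^2=F_i$. So $\omega_i$ is an idempotent commuting with $\omega$, and $\omega_i\conv\omega\ne0$.

After conjugating, we find a unit vector $\eta$ fixed by both $\lambda(\bar\omega_i)$ and $\bar Q$. Then $\la w_\eta\zeta_i,\Omega\ra=1$, so $w_\eta^*\Omega=\zeta_i$ and $\omega_i=\sigma.w_\eta$. By \eqref{slices} and Theorem \ref{gap}(ii),
\[
F_iQ^\perp=(\omega_\eta\ot\id)\bigl(\hD(P)(\bar Q\ot Q^\perp)\bigr)=0 .
\]
Thus $\lambda(\omega_i)=Q_i$ and $\omega=\sum_i\omega_i$. Finally $n\ne1$, because $\|\omega\|>1$.
\end{proof}

We write $\bar Q_i=\lambda(\bar\omega_i)$. The next lemma supplies substitutes for coset representatives.

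\begin{lemma}\label{reps}
There are a projection $p\in\PD$ fixing $\Omega$ and $\xi$, and elements $v_1,\dots,v_n\in\PD$, such that for all $i$ and all $w\in\PD$:
\begin{enumerate}
\item $v_i^*\in\PD$, $v_i^*v_i=p$ and $v_i\Omega=\zeta_i$;
\item $wp=v_i$ if $\omega_i(w)=1$, and $w^*p=v_i$ if $\bar\omega_i(w)=1$;
\item $\|w\Omega\|^2\le\omega_i(w)^2+(1-\omega_i(w))^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\PD_0=\{w\in\PD:w\Omega=\Omega\}$ is a convex weak$^*$-compact semigroup. By the Alaoglu--Birkhoff theorem it contains the projection $p$ onto its common fixed vectors. If $w_\nu\in\PD_0$, then $\nu(P)=1$, so $\nu(T)=1$ and $w_\nu\xi=\xi$.

Lemma \ref{average} gives $x_i\in\PD$ with $x_i^*\in\PD$ and $\omega_i(x_i)=1$. Then $x_i\Omega=\zeta_i$ and $x_i^*x_i\in\PD_0$, so $v_i=x_ip$ satisfies (i).

If $\omega_i(w)=1$, then $v_i^*w\in\PD_0$. So $v_i^*wp=p$, and $(wp-v_i)^*(wp-v_i)\le0$. If $\bar\omega_i(w)=1$, then $wv_i\in\PD_0$. So $v_i^*w^*p=p$, and the same argument applies to $w^*$.

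For (iii), let $w=w_\nu$ and let $\zeta\perp\zeta_i$ be a unit vector. By \eqref{absorb}, $\lambda(\omega_{\Omega,\zeta})$ is a contraction in $Q_i^\perp\hM Q_i^\perp$. Hence $|\la w\Omega,\zeta\ra|\le\nu(Q_i^\perp)=1-\omega_i(w)$, while $\la w\Omega,\zeta_i\ra=\omega_i(w)$.
\end{proof}

\section{Characterisation of contractive idempotents}

In this section we examine the two possible values of $n$ and deduce the main theorem.

\begin{lemma}\label{two}
If $n=2$, then $\|\omega\|=\frac{1+\sqrt2}{2}$.
\end{lemma}

\begin{proof}
Put $v=v_1+v_2$, $a=v_1^*v_2$ and $X=a+a^*$. Then $\omega=\omega_{\Omega,v\Omega}$, $a=pap$ and $v^*v=2p+X$. Evaluating $\omega$ at the partial isometry in the polar decomposition of $v$ gives
\begin{equation}\label{lower}
\|\omega\|\ge\sigma(|v|)=\sigma\bigl(\sqrt{2+X}\bigr).
\end{equation}
We have $\sigma(a)=\la\zeta_2,\zeta_1\ra=0$, so $\sigma(X)=0$. Also $\frac12X\in\PD$, so $\sigma(X^3)\ge0$. We claim that $\sigma(X^2)\le2$.

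Let $c=\|a\Omega\|^2$ and $c'=\|a^*\Omega\|^2$. The element $w=v_1a$ satisfies $\|w\Omega\|^2=\omega_2(w)=c$. By Lemma \ref{reps}(iii), $c\le c^2+(1-c)^2$, so $c\le\frac12$ or $c=1$. The same holds for $c'$. If $c,c'\le\frac12$, then $\|X\Omega\|\le\sqrt2$, as claimed.

Otherwise we may assume that $c=1$, after interchanging the indices. The element $w=v_2a$ then satisfies $\|w\Omega\|=1$ and $\omega_1(w)=\sigma(a^2)$. By Lemma \ref{reps}(iii) again, $\sigma(a^2)$ is $0$ or $1$. If it is $0$, then $\sigma(X^2)=c+c'\le2$.

Suppose that $\sigma(a^2)=1$, so that $a^2\Omega=\Omega$. Put $Y=\lambda(a.\omega)$. We have $0\le Y\le1$, since $\omega(\PD)\subset[0,1]$. For a unit vector $\eta\in\ran Q_i$, Lemma \ref{reps}(ii) gives $\la Y\eta,\eta\ra=\omega(v_ia)$. This equals $1$, because $\omega_2(v_1a)=\omega_1(v_2a)=1$. Hence $Y\ge Q$, and for every $w\in\PD$
\[
\omega(w)\le\omega(wa)\le\omega(wa^2)=\omega(w).
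\]
So $a.\omega=\omega$ and $\omega=\frac12\omega_{\Omega+a\Omega,\,\zeta_1+\zeta_2}$. Both of these vectors have norm $\sqrt2$, which contradicts $\|\omega\|>1$. The claim is proved.

Finally, for $-2\le t\le2$,
\[
\sqrt{2+t}\ \ge\ \sqrt2+\frac{t}{2\sqrt2}-\frac{\sqrt2-1}{4}\,t^2+\frac{2-\sqrt2}{16}\,t^3 .
\]
Indeed, the cubic is the Hermite interpolant of $f(t)=\sqrt{2+t}$ at the nodes $-2,0,0,2$. The remainder $\frac1{24}f^{(4)}(t_0)\,t^2(t^2-4)$ is nonnegative because $f^{(4)}<0$. Now \eqref{lower} yields $\|\omega\|\ge\sqrt2-\frac{\sqrt2-1}{2}=\frac{1+\sqrt2}{2}$.
\end{proof}

The idempotent $\bar\omega=\|\omega\|\,\omega_{\xi',\xi}$ also satisfies Assumption \ref{standing}, so Section 3 applies to it. Denote the resulting number of summands by $n'$ and the resulting elements of $\PD$ by $v_i'$.

\begin{lemma}\label{three}
It is impossible that $n=n'=3$.
\end{lemma}

\begin{proof}
Suppose that $n=n'=3$. We first bound $\re\omega_\xi$ from below on $\PD$. Put $x=\frac13(v_1'+v_2'+v_3')$. Since $\bar\omega(x)=1$, we have $x\xi'=\kappa\xi+z$ with $z\perp\xi$. Inequality \eqref{gapC} for $\bar\omega$ gives $\re\la v_i'\xi',v_j'\xi'\ra\le s$ for $i\ne j$. Hence
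\[
\frac{\|z\|^2}{\kappa^2}\le\frac{1+2s}{3\kappa^2}-1<\frac{2.122}{2.058}-1<0.18^2 .
\]
For $w\in\PD$ we have $x^*w\in\PD$, and so $0\le\kappa\,\omega(x^*w)=\kappa\,\omega_\xi(w)+\la w\xi,z\ra$. It follows that
\begin{equation}\label{below}
\re\omega_\xi(w)\ge-0.18\qquad(w\in\PD).
\end{equation}

Next we compute $r$. By Lemma \ref{reps}(ii), $U(\eta\ot\xi)=\eta\ot v_i\xi$ for $\eta\in\ran Q_i$, and $U^*(\eta\ot\xi)=\eta\ot v_i\xi$ for $\eta\in\ran\bar Q_i$. Therefore
\[
(\bar Q\ot1)\hD(T)=\sum\nolimits_i\bar Q_i\ot\lambda(\omega_{\xi,v_i\xi}),\qquad
\hD(T)(1\ot Q)=\sum\nolimits_i\lambda(\omega_{v_i\xi,\xi})\ot Q_i .
\]
By \eqref{defr}, $r$ is thus the supremum of $\re\la\chi,v_i\xi\ra$ over all $i$ and all vectors
\[
\chi=w_\eta\xi\quad(\eta\in\ran Q^\perp)\qquad\text{or}\qquad\chi=w_\eta^*\xi\quad(\eta\in\ran\bar Q^\perp),
\]
where $\|\eta\|=1$. Every such $\chi$ has norm at most $1$ and is orthogonal to $\xi'$. By \eqref{below} it also satisfies $\re\la\chi,v_j\xi\ra\ge-0.18$ for all $j$.

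Put $z_j=v_j\xi-\kappa\xi'$. As $\omega(v_j)=1$, we have $z_j\perp\xi'$ and $\|z_j\|^2=1-\kappa^2$. For $i\neq j$ we have $\sigma(v_j^*v_i)=0$, so \eqref{gapC} gives $\re\la z_i,z_j\ra\le r-\kappa^2$. Hence, if $\{i,j,k\}=\{1,2,3\}$,
\[
3\re\la\chi,v_i\xi\ra-0.36\le\re\la\chi,3z_i+z_j+z_k\ra\le\sqrt{11(1-\kappa^2)+14(r-\kappa^2)} .
\]
Taking the supremum, we obtain $3r-0.36\le\sqrt{14r-6.15}$. The radicand is nonnegative, so the left side is positive. Squaring gives
\[
9r^2-16.16\,r+6.2796\le0 .
\]
But this polynomial is decreasing on $(-\infty,0.561]$ and exceeds $0.04$ at $0.561$. This contradicts $r<0.561$.
\end{proof}

We can now state the main result. The equivalence of (ii) and (iii) is \cite[Proposition 2.1 and Theorem 2.3]{NSSS}, extended beyond the coamenable case in \cite{Kas}. Condition (i) is the new part.

\begin{theorem}\label{main}
Let $\G$ be a locally compact quantum group and $\omega\in\M(\G)$ an idempotent. The following are equivalent:
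\begin{enumerate}
\item $\omega$ is locally central and $\|\omega\|<\frac{1+\sqrt2}{2}$;
\item $\omega$ is contractive;
\item $\omega=v.\sigma$, where $\sigma$ is an idempotent state, $v\in\C_0^u(\G)$, and $d=\Delta(v)-v\ot v$ satisfies $(\sigma\ot\sigma)(d^*d)=0$.
\end{enumerate}
Every locally central idempotent of norm exactly $\frac{1+\sqrt2}{2}$ is a sum of two orthogonal contractive idempotents. Such idempotents exist, so the constant is optimal.
\end{theorem}

\begin{proof}
Suppose that $\omega$ satisfies Assumption \ref{standing}. By Proposition \ref{decomp} and Lemma \ref{three}, $n=2$ or $n'=2$. So $\omega$ is a sum of two orthogonal contractive idempotents, and $\|\omega\|=\|\bar\omega\|=\frac{1+\sqrt2}{2}$ by Lemma \ref{two}. This proves (i)$\Rightarrow$(ii) and the statement about the critical norm. Proposition \ref{contr} gives (ii)$\Rightarrow$(i).

For completeness we check (ii)$\Leftrightarrow$(iii). If $\omega=\omega_{\xi,\xi'}$ is contractive, put $v=w_\eta^*$ for a unit vector $\eta\in\ran Q$, and $\sigma=\omega_{\xi'}$. From $\omega(v^*)=(\omega\ot\omega)(\Delta(v^*))=1$ we get $v\xi'=\xi$ and $\Delta(v)(\xi'\ot\xi')=\xi\ot\xi$, together with the adjoint relations. Hence $\omega=v.\sigma$, $d(\xi'\ot\xi')=0$ and $\sigma\conv\sigma=v^*.(\omega\conv\omega)=\sigma$. Conversely, (iii) implies $\sigma(v^*v)=\sigma(v^*v)^2$, so $\|\omega\|^2\le\sigma(v^*v)\le1$.

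Finally, the measure on $\mathbb Z_4$ with masses $\frac14(1+i^k)$, $k=0,\dots,3$, is a central idempotent of norm $\frac{1+\sqrt2}{2}$.
\end{proof}

\section{Special cases and idempotents which are not locally central}

We first specialise to central idempotents, and then ask what remains true without any commutation. We write $m_H$ for the normalised Haar measure of a compact group $H$.

\begin{corollary}
A central idempotent on a locally compact quantum group has norm $1$ or norm at least $\frac{1+\sqrt2}{2}$. In particular, let $G$ be a compact group and $F$ a finite nonempty set of its irreducible characters. Then $\int_G\bigl|\sum_{\chi\in F}\chi(e)\chi\bigr|\,dm_G$ is either $1$ or at least $\frac{1+\sqrt2}{2}$.
\end{corollary}

Theorem \ref{gap} also has a consequence for idempotents of any norm. It was proved for SIN groups in \cite{Rid2} and for connected groups in \cite{GMR}; we know of no reference for the general case.

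\begin{propn}
A central idempotent measure $\omega$ on a locally compact group $G$ is supported on a compact normal subgroup.
\end{propn}

\begin{proof}
We may assume that $\omega\ne\delta_e$. The probability measure $\mu=\omega_\xi=|\omega|/\|\omega\|$ is invariant under conjugation, so the closed subgroup $H$ generated by its support is normal.

We check that $H$ is amenable. Let it act continuously and affinely on a compact convex set, and let $C$ be a minimal nonempty closed convex invariant subset. The affine map $c\mapsto\int gc\,d\mu(g)$ commutes with $H$ and has a fixed point in $C$, so by minimality it fixes all of $C$. An extreme point of $C$ is then fixed by $\supp\mu$, and hence by $H$.

The regular representation $\lambda$ of $G$ restricts on $H$ to a multiple of the regular representation of $H$. By amenability, $1$ is in the spectrum of $\re\lambda(\mu)$. Theorem \ref{gap} now gives a unit vector fixed by $\lambda(\mu)$, and hence by $H$. Its coefficient function lies in $\C_0(G)$ and equals $1$ on $H$, so $H$ is compact.
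\end{proof}

Local centrality cannot simply be deleted from Theorem \ref{main}. If $H$ is a subgroup of order $2$ in $S_3$ and $g\notin H$, then $m_H+t\,m_H\conv\delta_g\conv(\delta_e-m_H)$, $t\ge0$, is a family of idempotents whose norms fill $[1,\infty)$. These are all similar to $m_H$, and on classical groups nothing worse happens near norm $1$.

\begin{theorem}\label{classical}
Let $\omega$ be an idempotent measure on a locally compact group $G$ with $\|\omega\|=1+\varepsilon$, where $\varepsilon\le10^{-4}$. Then there are a compact subgroup $H$ and a continuous character $\chi$ of $H$ such that $\|\omega-\chi m_H\|\le21\varepsilon$ and $\omega$ is similar to $\chi m_H$.
\end{theorem}

\begin{proof}
Write $d\omega=\|\omega\|\,f\,d\mu$, where $\mu$ is a probability measure and $|f|=1$. Let $\mathcal K$ be the set of functions $x=\la\pi(\cdot)\eta,\eta\ra$, where $\pi$ is a continuous unitary representation and $\eta$ is a unit vector with $\pi(\omega)\eta=\eta$. This set is convex, and the regular representation shows that it meets $\C_0(G)$. For $x,\pi,\eta$ as above,
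\begin{equation}\label{mean}
\int fx\,d\mu=\kappa,\qquad\int\|f(g)\pi(g)\eta-\eta\|^2\,d\mu(g)=2-2\kappa\le2\varepsilon .
\end{equation}
If a unit vector is within $\delta<1$ of $\ran\pi(\omega)$, then its coefficient function is uniformly within $2\delta$ of a member of $\mathcal K$.

Let $k$ be odd and $x_1,\dots,x_k\in\mathcal K$. Form $\pi=\pi_1\ot\bar\pi_2\ot\pi_3\ot\dots\ot\pi_k$ and the corresponding product vector $\eta$. By \eqref{mean}, $\|\kappa\pi(\omega)\eta-\eta\|\le k\sqrt{2\varepsilon}$. So, for $k=3,5$,
\begin{equation}\label{products}
x_1\bar x_2x_3\cdots x_k\ \text{ is uniformly within $0.03k$ of a member of }\mathcal K .
\end{equation}

Put $m(g)=\inf_{x\in\mathcal K}|x(g)|$ and $H=\{g:m(g)\ge\frac12\}$. The set $H$ is compact and symmetric, and contains $e$. By \eqref{products}, $m\le m^3+0.09$, so $m>0.95$ on $H$. Each $x\in\mathcal K$ satisfies $|x(gh)-x(g)x(h)|^2\le(1-|x(g)|^2)(1-|x(h)|^2)$. Hence $m(gh)\ge2\cdot0.95^2-1>\frac12$ for $g,h\in H$, and $H$ is a subgroup.

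The open sets $O_x=\{|x|<\frac12\}$, $x\in\mathcal K$, cover $G\setminus H$. They are directed upwards, by \eqref{products} applied to $x_1\bar x_1x_2\bar x_2x_1$. Also $\kappa\le\int|x|\,d\mu\le1-\frac12\mu(O_x)$. By inner regularity $|\omega|(G\setminus H)\le2\varepsilon$.

The restriction $\theta$ of $\omega$ to $H$ therefore satisfies $\|\theta^2-\theta\|\le2\varepsilon(2\|\omega\|+1)\le6.001\varepsilon$. Writing $1$ for $\delta_e$ and using the binomial series, we obtain an idempotent
\[
\omega'=\tfrac12+(\theta-\tfrac12)\conv\bigl(1+4(\theta^2-\theta)\bigr)^{-1/2}\in\M(H).
\]
It satisfies $\|\omega'-\theta\|\le(\frac32+\varepsilon)\bigl((1-24.004\varepsilon)^{-1/2}-1\bigr)\le19\varepsilon$, so $\|\omega-\omega'\|\le21\varepsilon$.

Let $\rho$ be an irreducible representation of $H$ with $\rho(\omega')\ne0$. It occurs in the restriction to $H$ of the regular representation $\lambda$ of $G$. A unit vector fixed by $\rho(\omega')$ is within $21\varepsilon$ of $\ran\lambda(\omega)$. Its coefficient is then within $0.01$ of a member of $\mathcal K$, so it has modulus at least $0.94$ on $H$. By Schur orthogonality, $\rho$ is one-dimensional. Since $\mathcal K$ is convex, the mean of two such characters also has modulus at least $0.94$, so they coincide. Thus $\omega'=\bar\rho\,m_H$.

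Finally, $z=1+(2\omega'-1)\conv(\omega-\omega')$ is invertible, and $z\conv\omega=\omega'\conv z$.
\end{proof}

No statement of this kind, with a universal threshold, holds for quantum groups, even for compact coamenable ones.

\begin{theorem}\label{suq}
For $0<q\le2^{-1/2}$ there is an idempotent $\omega$ on $\SU_q(2)$ with
\[
\|\omega\|=1+2q^2(1-q^4)
\]
which is not similar to any contractive idempotent and has distance at least $1$ from each of them.
\end{theorem}

\begin{proof}
We use the following standard facts \cite[Chapter 4]{KS}. Let $\alpha,\gamma$ be the usual generators, $h$ the Haar state, and $u^l=(u^l_{ij})$, $l=0,\frac12,1,\dots$, the irreducible unitary representations. Then $y=u^1_{00}$ equals $1-(1+q^2)\gamma^*\gamma$. It is $h$-orthogonal to all the other $u^l_{ij}$, and $h(y^2)=1/D$, where $D=q^{-2}+1+q^2$. Moreover
\[
h=\sum\nolimits_{k\ge0}(1-q^2)q^{2k}h_k ,
\]
where the $h_k$ are states with $h_k.(\gamma^*\gamma)=q^{2k}h_k$.

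Put $f=1+Dy$ and $\omega=h.f$. The matrix $(\omega(u^l_{ij}))_{ij}$ is a projection of rank one for $l=0,1$, and is zero for all other $l$. So $\omega$ is an idempotent. At the spectral value $1$ of $\gamma^*\gamma$ the element $f$ takes the value $-q^2-q^4$, and at $q^{2k}$, $k\ge1$, it is positive. Since $h(f)=1$,
\[
\|\omega\|=h(|f|)=1+2(1-q^2)(q^2+q^4)=1+2q^2(1-q^4).
\]

By \cite[Proposition 5.3]{NSSS}, which rests on \cite{FST}, a contractive idempotent $\theta$ on $\SU_q(2)$ is either $h$ or $\chi m_H$, where $H$ is a closed subgroup of the maximal torus and $\chi$ is a character of $H$. The set of those $l$ for which $(\theta(u^l_{ij}))_{ij}\ne0$ is $\{0\}$ in the first case and is infinite in the second. For $\omega$ this set is $\{0,1\}$, and similarity preserves it. So $\omega$ is not similar to $\theta$. Moreover, for some $l$ one of the two matrices is zero and the other is a nonzero idempotent, so $\|\omega-\theta\|\ge1$.
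\end{proof}

\end{document}
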